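# The sharp Sobolev threshold for the logarithmic Gross–Pitaevskii and Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles and Ferriere proved that the logarithmic Gross–Pitaevskii equation has unique global solutions in the energy space and propagates $H^2$ regularity. We prove that it propagates $H^s$ regularity for every $1\le s<7/2$, globally in time and in every dimension, with no assumption on the zeros of the solution. We also show that propagation fails at $s=7/2$ in every dimension. Both results hold as well for the logarithmic Schrödinger equation in $H^s(\mathbb R^d)$, with either sign of the nonlinearity. In particular, this settles the open problem of the propagation of $H^3$ regularity.

## 1. Introduction

We consider
$$
i\partial_tu+\Delta u=\lambda F(u),\qquad F(z)=z\log|z|^2,\qquad u(0)=u_0,\qquad x\in\mathbb R^d. \tag{1.1}
$$
In the Gross–Pitaevskii setting, $\lambda>0$ and $u_0$ belongs to the energy space $E=\{f\in H^1_{\rm loc}:\mathcal E(f)<\infty\}$, where
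$$
\mathcal E(f)=\|\nabla f\|_{L^2}^2+\lambda\int_{\mathbb R^d}\big(|f|^2\log|f|^2-|f|^2+1\big)\,dx .
$$

### Known results

Carles and Ferriere [CF, Theorem 1.2] proved that every $u_0\in E$ gives a unique weak solution $u\in L^\infty_{\rm loc}(\mathbb R;E)$. It conserves the energy and satisfies $u-u_0\in C(\mathbb R;L^2)$. If also $\Delta u_0\in L^2$, then $u-u_0\in L^\infty_{\rm loc}(\mathbb R;H^2)$.

For data vanishing at infinity, the theory goes back to Cazenave and Haraux [CH]. Hayashi and Ozawa [HO] constructed the flow on $H^1(\mathbb R^d)$ for both signs of $\lambda$. Carles, Hayashi and Ozawa [CHO] treated $H^s$ for $0\le s<1$. Propagation of $H^2$ is proved in [CG] and [HO] under additional decay assumptions. Whether $H^3$ is propagated, even locally in time, is posed as an open question in [C, Remark 2.5] and in [CHO].

To my knowledge, the best results above $H^2$ for solutions that may vanish are those of Chauleur and Ferriere [ChF]. They concern odd data in dimension one with $u_0'(0)\neq0$.

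* For $s>7/2$, the $H^s$ norm is unbounded on every interval $(0,T)$. This includes the Gross–Pitaevskii setting.
* On a bounded interval with Neumann conditions, $H^3$ regularity persists for a short time if $u_0$ has no other zero.

For general data, the range $2<s\le7/2$ was open.

### New results

**Theorem 1.** *Let $d\ge1$, $\lambda>0$ and $1\le s<7/2$. Let $u_0\in E$ with $\nabla u_0\in H^{s-1}$. Then the solution of (1.1) satisfies $u-u_0\in C(\mathbb R;H^s)$, and*
$$
\|\nabla u(t)\|_{H^{s-1}}\le Ce^{C|t|}\big(\|\nabla u_0\|_{H^{s-1}}+\mathcal E(u_0)^{1/2}+\mathcal E(u_0)\big),\qquad t\in\mathbb R,
$$
*with $C=C(d,s,\lambda)$. If $u_0^{(j)}-u_0\to0$ in $H^s$, then $u^{(j)}-u\to0$ in $C([-T,T];H^s)$ for every $T$.*

**Theorem 2.** *Let $d\ge1$, $\lambda\in\mathbb R\setminus\{0\}$ and $1\le s<7/2$. For every $u_0\in H^s(\mathbb R^d)$, the solution of (1.1) belongs to $C(\mathbb R;H^s)$, and*
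$$
\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s},\qquad C=C(d,s,\lambda).
$$
*The solution map is continuous from $H^s$ to $C([-T,T];H^s)$ for every $T$.*

**Theorem 3.** *Let $d\ge1$. Suppose that either $\lambda>0$ and $u_0\in1+C_c^\infty$, or $\lambda\neq0$ and $u_0\in C_c^\infty$. If $u_0(x)=x_1$ near the origin, then there is $c>0$ such that, for all small $h>0$,*
$$
\frac1h\int_0^h\|\nabla u(t)\|_{H^{5/2}}^2\,dt\ \ge\ c\log\frac1h .
$$
*The left side may be infinite. In particular, $\nabla u\notin L^\infty((0,T);H^{s-1})$ for all $T>0$ and $s\ge7/2$.*

The main novelty in Theorems 1 and 2 is the range $2<s<7/2$. Theorem 3 adds the endpoint and all dimensions to the negative result of [ChF].

### Method

Following Kato [K], we measure regularity in time instead of space. For smooth $u$, the function $F(u)$ has in general just under $3/2$ derivatives in $L^2$. This is the threshold found for $|u|$ by Bourdaud–Meyer [BM] and Oswald [O]. Using this regularity in the time variable only reaches $s<3$. The same barrier appears in the work of Pineau and Taylor [PT] on $|u|^{p-1}u$, whose upper bounds $\min(2p+1,p+\frac52)$ and, for $d=1$, $\min(3p,p+\frac52)$ both tend to $3$ as $p\to1$.

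To pass this barrier we use the equation a second time. Wherever $u_t$ is large compared with $F(u)$, some $\partial_j^2u$ is also large. A function that is monotone in time and strongly convex in one space direction has small sublevel sets. Proposition 9 turns this observation into an inequality for rough functions, and provides the missing half derivative.

The use of piecewise affine approximation for such composition estimates goes back to [O] and is also used in [PT]. Section 5 uses nonlinear interpolation in the manner of Tartar [T].

### Notation

We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm. For integers $n\ge0$ we use the Fourier multipliers
$$
P_{>n}=\mathbf 1_{|D|>2^n},\quad P_{\le n}=1-P_{>n},\quad P_n=\mathbf 1_{2^{n-1}<|D|\le2^n},\quad \Gamma_n=\min(1,4^{-n}|D|^2).
$$
If only $\nabla f\in L^2$, a multiplier whose symbol is $O(|\xi|)$ at the origin is applied to $f$ through $\widehat{\nabla f}$. In particular $\|P_{>n}f\|\le2^{-n}\|\nabla f\|$. We set
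$$
N(z)=|z|\big(|\log|z||+|\log|z||^5\big),\qquad\text{so that }|F(z)|\le2N(z).
$$

In Sections 2–4 we fix exponents
$$
3<\gamma<\tfrac72,\qquad \sigma=\gamma-2\in(1,\tfrac32),\qquad \theta\in(\tfrac12,1)\ \text{ with }\ \tfrac32+2\theta>\gamma .
$$
Implicit constants may depend on these exponents and on $d$.

## 2. Estimates for the nonlinearity

For $a,b\in\mathbb C$ let
$$
\Psi(a,b)=\frac{|b|^{1+\theta}}{(|a|+|b|)^\theta},\qquad\Psi(0,0)=0 .
$$
This function is homogeneous of degree one, nonincreasing in $|a|$ and nondecreasing in $|b|$. Its partial derivatives in $|a|$ and $|b|$ are bounded by one. Thus
$$
\frac{|b|^2}{|a|+|b|}\le\Psi(a,b)\le|b|,\qquad|\Psi(a,b)-\Psi(a',b')|\le|a-a'|+|b-b'|. \tag{2.1}
$$
Also $\Psi(a,Kb)\le K^2\Psi(a,b)$ for $K\ge1$, so $\Psi(a,b_1+\dots+b_k)\le k^2\sum_i\Psi(a,b_i)$.

**Lemma 4.** *Let $z_0,z_1,z_2\in\mathbb C$, $\delta=z_1-z_0$ and $w=z_2-2z_1+z_0$. If $M=\max(|z_0|,|z_1|)>0$, then*
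$$
F(z_1)-F(z_0)=\delta\log M^2+O(|\delta|). \tag{2.2}
$$
*If $M=\max(|z_0|,|z_1|,|z_2|)>0$, then*
$$
F(z_2)-2F(z_1)+F(z_0)=w\log M^2+O\big(|w|+\Psi(z_0,\delta)\big). \tag{2.3}
$$

*Proof.* Since $F(z)=z\log M^2+MF(z/M)$, we may assume $M=1$.

If $|\delta|+|w|\le1/10$, then $|z_0|\ge4/5$ and all three points lie within $1/5$ of $z_0$. Taylor's formula bounds the left side of (2.3) by $C(|w|+|\delta|^2)$. If $|\delta|+|w|>1/10$, the same bound holds because $F$ is bounded on the unit disc. Finally, $|z_0|+|\delta|\le3$ gives $|\delta|^2\le3\Psi(z_0,\delta)$.

The same two cases, according to the size of $|\delta|$, give (2.2). ∎

When the logarithmic terms do not cancel, we use
$$
a|\log M|\le La+4L^{-4}N(M)\qquad(0\le a\le4M,\ L\ge1). \tag{2.4}
$$
This follows by distinguishing $|\log M|\le L$ from $|\log M|>L$.

We will use the following iteration principle three times. Let $a>b>0$, and let $(x_k)_{k\ge0}$ be nonnegative numbers with $x_0\le A$. Then
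$$
x_{k+p}\le C_0\big(2^{-ap}x_k+2^{-bk}A\big)\ \text{ for all }k,p\ge0\quad\Longrightarrow\quad x_k\lesssim2^{-bk}A. \tag{2.5}
$$
Indeed, fix $p\ge1$ with $C_02^{-(a-b)p}\le1/2$. Then $y_k=2^{bk}x_k$ satisfies $y_{k+p}\le y_k/2+CA$. The values $y_0,\dots,y_{p-1}$ are $O(A)$ by the hypothesis with $k=0$.

**Lemma 5.** *If $\ell$ is a complex affine function on $[0,1]$ and $0<\kappa\le1$, then*
$$
\|\Psi(\ell,\kappa\ell')\|_{L^2(0,1)}\lesssim\kappa^{3/2}\|\Psi(\ell,\ell')\|_{L^2(0,1)} .
$$

*Proof.* The constant case is trivial, so by homogeneity let $\ell(y)=a+y$. If $|a|\ge2$, then $|\ell|\ge1$ and $\Psi(\ell,\kappa)\le2\kappa^{1+\theta}\Psi(\ell,1)$, which suffices. If $|a|<2$, then $\Psi(\ell,1)\ge1/4$, while
$$
\int_0^1\Psi(\ell,\kappa)^2dy\le\kappa^{2+2\theta}\int_{\mathbb R}\big(|y+\operatorname{Re}a|+\kappa\big)^{-2\theta}dy\lesssim\kappa^3 .\qquad∎
$$

**Lemma 6.** *If $\nabla f\in H^1$ and $N(f)\in L^2$, then for all $k\ge0$,*
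$$
\|\Gamma_kF(f)\|\lesssim2^{-\sigma k}\big(\|\nabla f\|_{H^1}+\|N(f)\|\big).
$$

*Proof.* Let $y$ be one of the coordinates, and put $\alpha_k=\|\Psi(f,2^{-k}f_y)\|$. Let $\ell$ be the piecewise affine interpolant of $f$ in the variable $y$ on the grid $2^{-k}\mathbb Z$. Then
$$
\|f-\ell\|+2^{-k}\|f_y-\ell_y\|\lesssim4^{-k}\|f_{yy}\|.
$$
Use (2.1) to replace $f$ by $\ell$, apply Lemma 5 with $\kappa=2^{-p}$ on each rescaled grid interval, and return to $f$. This gives
$$
\alpha_{k+p}\lesssim2^{-3p/2}\alpha_k+4^{-k}\|f_{yy}\| .
$$
Since $\alpha_0\le\|f_y\|$, (2.5) yields $\alpha_k\lesssim2^{-\sigma k}\|\nabla f\|_{H^1}$.

Let $0<h\le\rho=2^{-k}$, and let $\delta_h$ be the forward difference of step $h$ in $y$. We have $\|\delta_hf-hf_y\|+\|\delta_h^2f\|\lesssim\rho^2\|f_{yy}\|$. By (2.3), and (2.4) with $L=\rho^{-2/5}$,
$$
\|\delta_h^2F(f)\|\lesssim\alpha_k+\rho^{8/5}\big(\|f_{yy}\|+\|N(f)\|\big)\lesssim\rho^\sigma\big(\|\nabla f\|_{H^1}+\|N(f)\|\big).
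$$
The lemma follows from Plancherel's theorem and the bound
$$
\sum_{j=1}^d\frac1\rho\int_0^\rho|e^{ih\xi_j}-1|^4dh\gtrsim\min(1,\rho^4|\xi|^4).\qquad∎
$$

## 3. A space-time inequality

This section does not use the equation. For a real function $f$ of $(t,y)$, write
$$
m[f]=\min(|f_t|,|f_{yy}|).
$$

### Convex functions and polynomials

**Lemma 7.** *Let $\varphi\in C^2([0,1];\mathbb R)$ satisfy $a\le\varphi''\le2a$ with $a\ge1$. If $\mu=\min\varphi\ne0$, then*
$$
\int_0^1|\varphi|^{-\theta}dy\lesssim\big(1+|\mu|^{\frac12-\theta}\big)\int_0^1(1+|\varphi|)^{-\theta}dy ,
$$
*with a constant depending only on $\theta$.*

*Proof.* Call the integral on the right $Y$. The set $\{|\varphi|>1\}$ contributes at most $2Y$ to the left side. Let $y_0$ be the minimum point. By reflection, it suffices to treat
$$
Z=\{y\in(y_0,1]:|\varphi(y)|\le1\},
$$
which we may assume nonempty.

Put $b=\varphi'(y_0)\ge0$ and $K=(b^2+a(1+|\mu|))^{1/2}\ge1$. Integrating $(\varphi'^2)'=2\varphi''\varphi'$ gives
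$$
b^2+2a(\varphi-\mu)\le\varphi'^2\le b^2+4a(\varphi-\mu)\qquad\text{on }[y_0,1].
$$
On $Z$ we have $\varphi-\mu\le1+|\mu|$, and therefore
$$
K\Big(\frac{\varphi-\mu}{1+|\mu|}\Big)^{1/2}\le\varphi'\le2K .
$$
By the upper bound and Taylor's formula, $|\varphi|\le4$ on any subinterval of $[0,1]$ of length $1/K$ that meets $Z$. Hence $Y\ge1/(5K)$. By the lower bound and the substitution $z=\varphi(y)$,
$$
\int_Z|\varphi|^{-\theta}dy\le\frac1K\int_{-1}^1|z|^{-\theta}\Big(\frac{1+|\mu|}{|z-\mu|}\Big)^{1/2}dz .
$$
For $|\mu|\ge2$ the last integral is $O(1)$. For $|\mu|<2$ it is at most a constant times
$$
\int_{\mathbb R}|z|^{-\theta}|z-\mu|^{-1/2}dz=C_\theta|\mu|^{\frac12-\theta},
$$
which is finite because $\frac12<\theta<1$. ∎

**Lemma 8.** *Let $q(t,y)$ be a real polynomial such that $q_t$ and $q_{yy}$ are affine functions of $y$ alone. For $0<\kappa\le1$, with all norms taken on $[0,1]^2$,*
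$$
\|\Psi(q,\kappa m[q])\|_{L^2_tL^1_y}\lesssim\kappa^{1+\theta}\|\Psi(q,m[q])\|_{L^2_tL^1_y}+\kappa\sum_{\ell\in\{q_t,\,q_{yy}\}}\|\Psi(\ell,\ell_y)\|_{L^2}.
$$

*Proof.* Suppose first that $\max|\ell|\le2|\ell_y|$ for one of the two functions $\ell$. Then $m[q]\le|\ell|\le6\Psi(\ell,\ell_y)$, and we conclude from $\Psi(q,\kappa m[q])\le\kappa m[q]$.

Otherwise both functions have constant sign, and there are $a,c>0$ with
$$
c\le|q_t|\le2c,\qquad a\le|q_{yy}|\le2a .
$$
Multiplying $q$ by a real constant, we may assume that $q_{yy}>0$ and $\min(a,c)=1$. Then $1\le m[q]\le2$, so
$$
\Psi(q,\kappa m[q])\lesssim\kappa^{1+\theta}|q|^{-\theta},\qquad\Psi(q,m[q])\ge(1+|q|)^{-\theta}.
$$
Let $\mu(t)=\min_yq(t,y)$ and $Y(t)=\int_0^1(1+|q(t,y)|)^{-\theta}dy$. Since $q_t$ has constant sign and $|q_t|\ge c$,
$$
|\mu(t)-\mu(t')|\ge c|t-t'|. \tag{3.1}
$$
In particular $\mu$ vanishes at most once. By Lemma 7, it remains to show
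$$
\int_{\{|\mu|\le1\}}|\mu|^{1-2\theta}Y^2dt\lesssim\int_0^1Y^2dt. \tag{3.2}
$$

By (3.1), the set $\{|\mu|\le z\}$ has diameter at most $2z/c$. As $2\theta-1<1$, this gives
$$
\int_{\{|\mu|\le1\}}|\mu|^{1-2\theta}dt\lesssim\frac1c.
$$
Since $c\ge1$, the set $\{|\mu|\le1\}$ lies in an interval $I\subset[0,1]$ with $1/c\le|I|\le2/c$. For $t,t'\in I$ we have $|q(t,y)-q(t',y)|\le4$, so $Y(t)\le5Y(t')$. The left side of (3.2) is therefore at most $Cc^{-1}\sup_IY^2\lesssim\int_IY^2dt$. ∎

### General functions

Write $x=(y,x')$, where $y$ is any one of the coordinates. The variable $x'$ is absent if $d=1$. Let $\Sigma=[0,1]\times\mathbb R^d$, with $L^2$ norm $\|\cdot\|_\Sigma$.

A *cell of generation $k\ge0$* is a product $Q=I\times J\subset[0,1]\times\mathbb R$ of dyadic intervals with $|I|=4^{-k}$ and $|J|=2^{-k}$. Let $\Pi_k$ act on each such cell, for each $x'$, as the $L^2(Q)$ projection onto $\operatorname{span}\{1,y\}$. The ranges of the $\Pi_k$ increase with $k$. Derivatives of piecewise polynomials are always taken cell by cell.

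We have the Poincaré inequality
$$
\|z-\Pi_kz\|_{L^2(Q)}\lesssim4^{-k}\big(\|z_t\|_{L^2(Q)}+\|z_{yy}\|_{L^2(Q)}\big). \tag{3.3}
$$
To see this, compare $z$ with its time average, and then compare that average with an affine function of $y$. Define
$$
[g]_\sigma=\|g\|_\Sigma+\sup_{k\ge0}2^{\sigma k}\|g-\Pi_kg\|_\Sigma .
$$

**Proposition 9.** *Let $f\in L^2_{\rm loc}(\Sigma)$ be real, with $A:=[f_t]_\sigma+[f_{yy}]_\sigma<\infty$. For all $n\ge0$ and all $w$ with $w,w_y\in L^2(\Sigma)$,*
$$
\int_\Sigma\Psi\big(f,4^{-n}m[f]\big)\,|w|\lesssim2^{-\gamma n}A\,\big(\|w\|_\Sigma+2^{-n}\|w_y\|_\Sigma\big).
$$

*Proof.* **Step 1.** For $g\in\{f_t,f_{yy}\}$ put
$$
B_k(g)=\|\Psi(\Pi_kg,2^{-k}\partial_y\Pi_kg)\|_\Sigma .
$$
The function $z=\Pi_{k+p}g-\Pi_kg$ is affine on each cell of generation $k+p$. Hence
$$
2^{-k-p}\|z_y\|_\Sigma\lesssim\|z\|_\Sigma\le\|g-\Pi_kg\|_\Sigma\le2^{-\sigma k}A .
$$
By (2.1) and Lemma 5, $B_{k+p}(g)\lesssim2^{-3p/2}B_k(g)+2^{-\sigma k}A$. Also $B_0(g)\lesssim\|g\|_\Sigma$. So (2.5) gives
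$$
B_k(g)\lesssim2^{-\sigma k}A. \tag{3.4}
$$

**Step 2.** Introduce the norms
$$
\|h\|_{(k)}^2=\int_{\mathbb R^{d-1}}\int_0^1\sum_{|J|=2^{-k}}2^k\Big(\int_J|h|\,dy\Big)^2dt\,dx',
$$
where the sum runs over dyadic intervals. They satisfy
$$
\|h\|_{(k)}\le\|h\|_\Sigma,\qquad\|h\|_{(k+p)}\le2^{p/2}\|h\|_{(k)}. \tag{3.5}
$$
Let $\Phi_k=\|\Psi(f,4^{-k}m[f])\|_{(k)}$. These numbers are finite, and $\Phi_0\le A$.

Fix $k$. On each cell of generation $k$, and for almost every $x'$, there is a unique polynomial $q$ with
$$
q_t=\Pi_kf_t,\qquad q_{yy}=\Pi_kf_{yy},\qquad\Pi_k(f-q)=0 .
$$
It is the sum of $t\,\Pi_kf_t$ and a suitable second primitive in $y$ of $\Pi_kf_{yy}$. By (3.3),
$$
\|f-q\|_\Sigma+4^{-k}\|m[f]-m[q]\|_\Sigma\lesssim2^{-\gamma k}A. \tag{3.6}
$$
Let $\kappa=4^{-p}$. From (2.1), (3.5) and (3.6),
$$
\Phi_{k+p}\le2^{p/2}\|\Psi(q,\kappa4^{-k}m[q])\|_{(k)}+C2^{-\gamma k}A .
$$
Rescale each cell to the unit square and apply Lemma 8. Then square, sum over the cells and integrate in $x'$. The result is
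$$
\|\Psi(q,\kappa4^{-k}m[q])\|_{(k)}\lesssim\kappa^{1+\theta}\|\Psi(q,4^{-k}m[q])\|_{(k)}+\kappa4^{-k}\big(B_k(f_t)+B_k(f_{yy})\big).
$$
Using (3.6) once more, together with (3.4), we obtain
$$
\Phi_{k+p}\lesssim2^{-(\frac32+2\theta)p}\,\Phi_k+2^{-\gamma k}A .
$$
Since $\frac32+2\theta>\gamma$, (2.5) gives $\Phi_n\lesssim2^{-\gamma n}A$.

**Step 3.** On an interval $J$ of length $2^{-n}$,
$$
\sup_J|w|^2\lesssim2^n\int_J\big(|w|^2+4^{-n}|w_y|^2\big)dy .
$$
By Cauchy–Schwarz, the integral in the statement is at most $C\Phi_n(\|w\|_\Sigma+2^{-n}\|w_y\|_\Sigma)$. ∎

We will check the hypothesis of Proposition 9 with the following criterion. Suppose that $\|g(t)\|\le A$ on $[0,1]$ and that, for all $k\ge0$,
$$
\|\Gamma_kg(t)\|+\|g(t)-g(t')\|\le2^{-\sigma k}A\qquad\text{whenever }|t-t'|\le4^{-k}. \tag{3.7}
$$
Then $[g]_\sigma\lesssim A$, for every choice of the coordinate $y$. Indeed, on a dyadic time interval of length $4^{-k}$ starting at $t_0$, replace $g(t)$ by $P_{\le k}g(t_0)$. The error is $O(2^{-\sigma k}A)$ in $L^2_x$. Then apply (3.3), using $4^{-k}\|\partial_y^2P_{\le k}g(t_0)\|\le\|\Gamma_kg(t_0)\|$.

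## 4. Propagation of regularity

Call a distributional solution of (1.1) on $\mathbb R\times\mathbb R^d$ *admissible* if $u_0\in H^1_{\rm loc}$, $u-u_0\in C(\mathbb R;L^2)$, and $\|\nabla u(t)\|+\|N(u(t))\|$ is locally bounded in $t$.

We first recall the standard estimates up to $H^2$. The Cazenave–Haraux inequality [CH, Lemme 1.1.1] states that
$$
\big|\operatorname{Im}\big[(F(z)-F(z'))\overline{(z-z')}\big]\big|\le2|z-z'|^2\qquad(z,z'\in\mathbb C). \tag{4.1}
$$
If $u,\tilde u$ are admissible and $u_0-\tilde u_0\in L^2$, then $u-\tilde u\in L^\infty_{\rm loc}H^1\cap W^{1,\infty}_{\rm loc}H^{-1}$. The $L^2$ energy identity and (4.1) give
$$
\|u(t)-\tilde u(t)\|\le e^{2|\lambda t|}\|u_0-\tilde u_0\|. \tag{4.2}
$$
Applied to space translates, this yields $\|\nabla u(t)\|\le e^{2|\lambda t|}\|\nabla u_0\|$.

Duhamel's formula for the $L^2$-valued function $h\mapsto u(t+h)-u(t)$ reads
$$
u(t+h)-u(t)=(e^{ih\Delta}-1)u(t)-i\lambda\int_0^he^{i(h-h')\Delta}F(u(t+h'))\,dh'. \tag{4.3}
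$$
If $\nabla u_0\in H^1$, it gives $\|u(h)-u_0\|\le h\big(\|\Delta u_0\|+2|\lambda|\sup_{[0,h]}\|N(u)\|\big)$. Applying (4.2) to time translates then bounds $u_t$, and the equation bounds $\Delta u$. Thus
$$
\|u_t\|_{L^\infty(0,T;L^2)}+\sup_{[0,T]}\|\nabla u\|_{H^1}\lesssim e^{2|\lambda|T}\Big(\|\nabla u_0\|_{H^1}+|\lambda|\sup_{[0,T]}\|N(u)\|\Big). \tag{4.4}
$$
The bound on $\Delta u$ passes from almost every time to every time by weak lower semicontinuity.

**Proposition 10.** *Let $2<s<7/2$ and $\lambda\in\mathbb R$. If $u$ is admissible and $\nabla u_0\in H^{s-1}$, then for all $T\ge0$,*
$$
\sup_{|t|\le T}\|\nabla u(t)\|_{H^{s-1}}\le Ce^{CT}\Big(\|\nabla u_0\|_{H^{s-1}}+\sup_{|t|\le T+3}\|N(u(t))\|\Big),\qquad C=C(d,s,\lambda).
$$

*Proof.* Choose the exponent $\gamma$ larger than $s$.

**Step 0: reduction.** By (4.4), the quantity
$$
\Lambda=\|u_t\|_{L^\infty(0,3;L^2)}+\sup_{[0,3]}\big(\|\nabla u\|_{H^1}+\|N(u)\|\big)
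$$
is finite. We will find $\lambda_0=\lambda_0(d,s)\in(0,1]$ such that, for $|\lambda|\le\lambda_0$,
$$
\sup_{0\le t\le1}\||D|^su(t)\|\lesssim\||D|^su_0\|+\Lambda. \tag{4.5}
$$
Iterating (4.5) on unit intervals and using (4.4) proves the proposition for such $\lambda$ and positive times. Negative times follow by considering $\bar u(-t,x)$. For general $\lambda$, apply the result to $u(\ell^2t,\ell x)$ with a fixed small $\ell\le1$. This function solves (1.1) with $\ell^2\lambda$ in place of $\lambda$.

From now on $|\lambda|\le1$, and all implicit constants are independent of $\lambda$.

**Step 1: the forcing term.** Put $G(t)=F(u(t))$. For $t,t'\in[0,3]$ with $|t-t'|\le1$,
$$
\|G(t)\|\lesssim\Lambda,\qquad\|\Gamma_kG(t)\|\lesssim2^{-\sigma k}\Lambda,\qquad\|G(t)-G(t')\|\lesssim|t-t'|^{4/5}\Lambda. \tag{4.6}
$$
The second bound is Lemma 6. The third follows from (2.2), and (2.4) with $L=|t-t'|^{-1/5}$. These three bounds do not use the size of $\lambda$.

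Let $\beta(x)=\min(x,x^\gamma)$ and, for $n\ge0$,
$$
b_n(t)=\|\beta(2^{-n}|D|)u(t)\|,\qquad X_n=\sup_{0\le t\le1}b_n(t)+2^{-\gamma n}\Lambda .
$$
Since $\beta(x)\le x^2$, we know a priori that
$$
X_n\lesssim4^{-n}\Lambda. \tag{4.7}
$$

Fix $n$, and write $r=2^{-n}$ and $\tau=r^2$. As $1<\sigma<\gamma$, summing (4.6) over dyadic frequencies gives $\|\beta(r|D|)G(t)\|\lesssim r^\sigma\Lambda$. By (4.3) and $\tau r^\sigma=r^\gamma$,
$$
b_n(t)\lesssim X_n\qquad\text{for }0\le t\le1+2\tau. \tag{4.8}
$$

**Step 2: second differences in time.** Let $\delta_\tau u(t)=u(t+\tau)-u(t)$, and put $w=\delta_\tau^2u$ for $t\in[0,1]$. Write (4.3) as $\delta_\tau u=(e^{i\tau\Delta}-1)u+R$. Then
$$
w=(e^{i\tau\Delta}-1)^2u+(e^{i\tau\Delta}-1)R+\delta_\tau R .
$$
By (4.6), the last two terms are $O(\tau r^\sigma\Lambda)$ and $O(\tau^{9/5}\Lambda)$ in $L^2$. Since $18/5>\gamma$,
$$
\|w(t)-(e^{i\tau\Delta}-1)^2u(t)\|\lesssim r^\gamma\Lambda .
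$$
The symbol $|e^{-i\tau|\xi|^2}-1|^2$ is $O(\beta(r|\xi|))$, and it is bounded below for $\frac12\le r|\xi|\le1$. Therefore
$$
\|w(t)\|\lesssim b_n(t)+r^\gamma\Lambda,\qquad\|P_nu(t)\|\lesssim\|w(t)\|+r^\gamma\Lambda. \tag{4.9}
$$
We also have $r\|\nabla P_{\le n}w\|\le\|w\|$ and $r\|\nabla P_{>n}u\|\le b_n$. With (4.8), this gives
$$
\|w(t)\|+r\|\nabla w(t)\|\lesssim X_n\qquad(0\le t\le1). \tag{4.10}
$$

The function $w$ belongs to $L^\infty H^2\cap W^{1,\infty}L^2$ and solves $iw_t+\Delta w=\lambda\delta_\tau^2G$. We apply (2.3) with $z_j=u(t+j\tau,x)$. The term $w\log M^2$ drops out of the energy identity because $\log M^2$ is real. Hence
$$
\frac d{dt}\|w\|^2=2\lambda\operatorname{Im}\int\bar w\,\delta_\tau^2G\,dx\lesssim|\lambda|\Big(\|w\|^2+\int\Psi(u,\delta_\tau u)|w|\,dx\Big). \tag{4.11}
$$

**Step 3: the main estimate.** We claim that
$$
\int_\Sigma\Psi(u,\delta_\tau u)\,|w|\lesssim X_n^2. \tag{4.12}
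$$
Let $v=P_{\le n}u$ and $A=r^{-\gamma}X_n\ge\Lambda$. On $[0,1+2\tau]$ we have, using (4.8),
$$
iv_t+\Delta v=\lambda P_{\le n}G,\qquad\|u-v\|\lesssim X_n,\qquad\||D|^\gamma v\|\lesssim A. \tag{4.13}
$$

We first check that $v_t$ and each $\partial_j^2v$ satisfy (3.7) on this time interval, with $CA$ in place of $A$. Their $L^2$ norms are $O(\Lambda)$. Since $\min(1,x^2)\le x^\sigma$, we have $\|\Gamma_k\Delta v\|\lesssim2^{-\sigma k}A$. The same bound follows for $\Gamma_k\partial_j^2v$, and for $\Gamma_kv_t$ by (4.13) and (4.6). For $|t-t'|\le4^{-k}$, splitting at frequency $2^k$ gives
$$
\|\Delta v(t)-\Delta v(t')\|\le2\sup\|\Gamma_k\Delta v\|+\sup\|\Gamma_kv_t\|\lesssim2^{-\sigma k}A .
$$
This controls the time increments of $\partial_j^2v$. It also controls those of $v_t$, by (4.13), (4.6) and $8/5>\sigma$. Consequently
$$
[v_t]_\sigma+[\partial_j^2v]_\sigma\lesssim A,\qquad\sup_{[0,1]}\|\delta_\tau v-\tau v_t\|\lesssim\tau r^\sigma A=X_n. \tag{4.14}
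$$

By (4.10), any term that is $O(X_n)$ in $L^2(\Sigma)$ contributes $O(X_n^2)$ when integrated against $|w|$. So (2.1), (4.13) and (4.14) allow us to replace $\Psi(u,\delta_\tau u)$ by $\Psi(v,\tau v_t)$ in (4.12).

The equation for $v$ gives $|v_t|\le|P_{\le n}G|+\sum_j|\partial_j^2v|$. This implies
$$
|v_t|\le|P_{\le n}G|+\sum_{j=1}^dm_j,\qquad m_j=\min(|v_t|,|\partial_j^2v|),
$$
since the inequality is trivial if some $m_j$ equals $|v_t|$. Thus
$$
\Psi(v,\tau v_t)\lesssim\Psi(v,\tau P_{\le n}G)+\sum_j\Psi(v,\tau m_j). \tag{4.15}
$$

The first term on the right is at most
$$
\Psi(u,\tau F(u))+|u-v|+\tau|P_{>n}G|\lesssim\tau^{1+\theta}N(u)+|u-v|+\tau|P_{>n}G| .
$$
This is $O(X_n)$ in $L^2(\Sigma)$, by (4.6), (4.13) and $2+2\theta>\gamma$.

For the other terms we pass to real functions. Let $\Omega=\{1,e^{i\pi/3},e^{2i\pi/3}\}$. For any $z\in\mathbb C$, at most one $\omega\in\Omega$ satisfies $|\operatorname{Re}(\omega z)|<|z|/2$. Take $y=x_j$ and $f_\omega=\operatorname{Re}(\omega v)$. At each point, some $\omega\in\Omega$ therefore satisfies $m[f_\omega]\ge m_j/2$. Since $|f_\omega|\le|v|$,
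$$
\Psi(v,\tau m_j)\le4\sum_{\omega\in\Omega}\Psi(f_\omega,\tau m[f_\omega]).
$$
Proposition 9, (4.14) and (4.10) now give
$$
\int_\Sigma\Psi(v,\tau m_j)|w|\lesssim r^\gamma AX_n=X_n^2 .
$$
This proves (4.12).

**Step 4: summation.** Integrate (4.11) and use (4.9), (4.10) and (4.12). For every $n\ge0$ we get
$$
\sup_{[0,1]}\|P_nu\|\lesssim b_n(0)+2^{-\gamma n}\Lambda+|\lambda|^{1/2}X_n .
$$
Frequencies $|\xi|\le1$ contribute at most $2^{-\gamma n}\Lambda$ to $b_n$. Hence
$$
X_n\lesssim2^{-\gamma n}\Lambda+\sum_{k\ge1}\beta(2^{k-n})\big(b_k(0)+2^{-\gamma k}\Lambda+|\lambda|^{1/2}X_k\big). \tag{4.16}
$$

We do not yet know that $u$ has $H^s$ regularity, so we use the truncated weights
$$
W_n=2^{3n/2}\,2^{(s-3/2)\min(n,n_0)}\le2^{sn}.
$$
By (4.7), $(W_nX_n)\in\ell^2$ for each $n_0$. Uniformly in $n_0$,
$$
\frac{W_n}{W_k}\,\beta(2^{k-n})\le\begin{cases}2^{-(\gamma-s)(n-k)},&k\le n,\\ 2^{-(k-n)/2},&k>n.\end{cases}
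$$
Also $\sum_n4^{sn}b_n(0)^2\lesssim\||D|^su_0\|^2$, because $1<s<\gamma$. Young's inequality applied to (4.16) gives
$$
\|W_nX_n\|_{\ell^2}\le C\big(\||D|^su_0\|+\Lambda\big)+C|\lambda|^{1/2}\|W_nX_n\|_{\ell^2},
$$
with $C$ independent of $n_0$ and $\lambda$. Choose $\lambda_0$ with $C\lambda_0^{1/2}\le1/2$, absorb the last term, and let $n_0\to\infty$. Since $\|P_nu(t)\|\lesssim X_n$, this proves (4.5). ∎

## 5. Proofs of Theorems 1 and 2

Constants may now depend on $\lambda$. Fix $1\le s<7/2$ and $s_1$ with $\max(2,s)<s_1<7/2$. Define the seminorms
$$
c_n(f)=2^{sn}\big\|\min\big(1,(2^{-n}|D|)^{s_1}\big)f\big\|,\qquad\text{so that}\quad\sum_nc_n(f)^2\lesssim\||D|^sf\|^2 .
$$
In both settings we will prove that, for some $\eta>0$ and all $n\ge1$,
$$
2^{sn}\sup_{|t|\le T}\|P_nu(t)\|\le Ce^{CT}\big(c_n(u_0)+2^{-\eta n}\mathcal K(u_0)\big). \tag{5.1}
$$
Here $\mathcal K=\mathcal E^{1/2}+\mathcal E$ for Theorem 1, and $\mathcal K=\|\cdot\|_{H^1}$ for Theorem 2.

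This estimate implies both theorems. Summing its squares gives the stated bounds, the low frequencies being controlled by the energy or by the $H^1$ bound. It also shows that $P_{>n}u\to0$ in $H^s$, uniformly on $[-T,T]$. Since $u-u_0\in C(\mathbb R;L^2)$, we get $u-u_0\in C(\mathbb R;H^s)$.

If $u_0^{(j)}-u_0\to0$ in $H^s$, then $(c_n(u_0^{(j)}))_n$ converges in $\ell^2$. The numbers $\mathcal K(u_0^{(j)})$ stay bounded; for Theorem 1 this follows from (5.2) below. So the high-frequency tails of $u^{(j)}$ are small in $H^s$, uniformly in $j$ and $|t|\le T$. The low frequencies converge by (4.2).

### Proof of (5.1) in the energy space

Fix $\varepsilon\in(0,1/3]$ with $H^1\subset L^{2+2\varepsilon}$. For $a\ge0$,
$$
(a-1)^2\le a^2\log a^2-a^2+1\lesssim(a-1)^2+|a-1|^{2+2\varepsilon},\qquad N(a)\lesssim|a-1|+|a-1|^{1+\varepsilon}.
$$
Put $\nu(f)=\|\nabla f\|+\||f|-1\|$. Sobolev's inequality applied to $|f|-1$ gives
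$$
\nu(f)^2\lesssim\mathcal E(f)\lesssim\nu(f)^2+\nu(f)^{2+2\varepsilon},\qquad\|N(f)\|\lesssim\nu(f)+\nu(f)^{1+\varepsilon}. \tag{5.2}
$$
By conservation of energy, the solutions of [CF] are admissible.

We have $\nu(P_{\le n}u_0)\le2\nu(u_0)$, so $P_{\le n}u_0\in E$. Let $u_n$ be the solution with this datum. By (5.2), conservation of energy and $(1+\varepsilon)^2\le2$,
$$
\sup_t\|N(u_n(t))\|\lesssim\mathcal K(u_0).
$$
For $|t|\le T$, (4.2) and Proposition 10 give
$$
\|u(t)-u_n(t)\|\le e^{CT}\|P_{>n}u_0\|,\qquad\||D|^{s_1}u_n(t)\|\le Ce^{CT}\big(\||D|^{s_1}P_{\le n}u_0\|+\mathcal K(u_0)\big).
$$
Since $\|P_nu\|\le\|u-u_n\|+C2^{-s_1n}\||D|^{s_1}u_n\|$, we obtain (5.1) with $\eta=s_1-s$. This proves Theorem 1. ∎

### Proof of (5.1) in $H^s(\mathbb R^d)$

By [HO, Theorem 1.1], each $f\in H^1$ gives a unique solution $t\mapsto U_tf$ in $C(\mathbb R;H^1)$. These solutions satisfy (4.2) (see [CHO, Theorem 1.1]), and hence $\|U_tf\|_{H^1}\le e^{2|\lambda t|}\|f\|_{H^1}$.

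They need not be admissible, because $N(f)$ need not lie in $L^2$. We therefore localize in space. Let $\chi$ be real, Lipschitz and compactly supported, and let $z=U_tf-U_tg$. Testing the equation for $z$ against $\chi^2z$ and using (4.1), as in [CH, HO], gives for $t\ge0$
$$
\|\chi z(t)\|\le e^{2|\lambda|t}\Big(\|\chi z(0)\|+2\int_0^t\|\nabla\chi\cdot\nabla z\|\,dt'\Big). \tag{5.3}
$$
The analogous bound holds for $t\le0$.

**Compactly supported data.** Fix $\varepsilon>0$ so small that
$$
H^1\subset L^{2+2\varepsilon},\qquad(2-2\varepsilon)/\varepsilon>d,\qquad2d\varepsilon<s_1-s.
$$
We claim that if $f\in H^{s_1}$ is supported in a ball of radius $R\ge1$, then
$$
\sup_{|t|\le T}\|U_tf\|_{H^{s_1}}\le Ce^{CT}\big(\|f\|_{H^{s_1}}+R^{d\varepsilon/2}\|f\|_{H^1}\big). \tag{5.4}
$$
For $\kappa>0$ we have $U_t(\kappa f)=\kappa e^{-i\lambda t\log\kappa^2}U_tf$. So we may assume that $\|f\|_{H^1}=1$, and also that the ball is centered at the origin.

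Apply (5.3) with $g=0$ and $\chi=\min(|x|,(2K-|x|)_+)$, and let $K\to\infty$. This gives $\|\langle x/R\rangle U_tf\|\le Ce^{C|t|}$. By Hölder's inequality,
$$
\int|U_tf|^{2-2\varepsilon}dx\le\|\langle x/R\rangle U_tf\|^{2-2\varepsilon}\Big(\int\langle x/R\rangle^{-(2-2\varepsilon)/\varepsilon}dx\Big)^\varepsilon\le Ce^{C|t|}R^{d\varepsilon}.
$$
Since $N(z)\lesssim|z|^{1-\varepsilon}+|z|^{1+\varepsilon}$, we get $\|N(U_tf)\|\le Ce^{C|t|}R^{d\varepsilon/2}$. The solution is thus admissible, and Proposition 10 gives (5.4).

**General data.** Let $f=P_{\le n}u_0$ and $R=2^{4n}$. Choose real $\chi,\tilde\chi\in C_c^\infty$ with $\sum_{j\in\mathbb Z^d}\chi(\cdot-j)=1$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Put
$$
\chi_j=\chi(\cdot/R-j),\qquad\tilde\chi_j=\tilde\chi(\cdot/R-j),\qquad V(t)=\sum_j\chi_jU_t(\tilde\chi_jf).
$$
For $0\le a\le4$, uniformly in $R\ge1$,
$$
\Big\|\sum_j\chi_jg_j\Big\|_{H^a}^2\lesssim\sum_j\|g_j\|_{H^a}^2,\qquad\sum_j\|\tilde\chi_jg\|_{H^a}^2\lesssim\|g\|_{H^a}^2 .
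$$
For integer $a$ this follows from bounded overlap, and the other cases follow by interpolation. Hence (5.4) gives
$$
\sup_{|t|\le T}\|V(t)\|_{H^{s_1}}\le Ce^{CT}\big(\|P_{\le n}u_0\|_{H^{s_1}}+2^{2d\varepsilon n}\|u_0\|_{H^1}\big).
$$

Next apply (5.3) with the cutoff $\chi_j$ and $g=\tilde\chi_jf$. The initial term vanishes. Square and sum over $j$, using $|\nabla\chi_j|\lesssim R^{-1}$ and bounded overlap. This gives $\|U_tf-V(t)\|\le Ce^{CT}R^{-1}\|u_0\|_{H^1}$ for $|t|\le T$. With (4.2),
$$
\sup_{|t|\le T}\|u(t)-V(t)\|\le Ce^{CT}\big(\|P_{>n}u_0\|+2^{-4n}\|u_0\|_{H^1}\big).
$$
Since $\|P_nu\|\le\|u-V\|+C2^{-s_1n}\|V\|_{H^{s_1}}$, we obtain (5.1) with $\eta=s_1-s-2d\varepsilon$. This proves Theorem 2. ∎

**Remark (periodic data).** Theorem 2 also holds on a cubic torus, where the $H^1$ flow is constructed in [CHO]. Sections 2–4 apply with Fourier series in place of Fourier integrals, provided the scaling factor in Step 0 is chosen to make the period an integer. On the torus $\|N(f)\|\lesssim1+\|f\|_{H^1}^2$. So (5.4) holds with $R=1$ for all $f\in H^{s_1}$, and one takes $V(t)=U_tP_{\le n}u_0$.

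By even reflection, $H^3$ regularity is therefore propagated globally on an interval for all $H^3$ data satisfying the Neumann condition. This removes the symmetry, nonvanishing and short-time restrictions from the $H^3$ persistence result of [ChF].

## 6. Proof of Theorem 3

In both cases $u$ is admissible, by Section 5. Put $G_0=F(u_0)\in L^2$. Constants may now depend on $u_0$.

**The singularity of $G_0$.** We claim that, for all large $K$,
$$
\|\mathbf 1_{K/2\le|D|\le4K}G_0\|\gtrsim K^{-3/2}. \tag{6.1}
$$
Take a smooth product cutoff $\zeta=\zeta_1(x_1)\zeta_2(x')$, equal to one near the origin and supported where $u_0=x_1$. Then $\zeta G_0=g(x_1)\zeta_2(x')$, with $g(y)=2\zeta_1(y)\,y\log|y|$.

The distribution $g''$ equals $2\zeta_1\,\mathrm{p.v.}(1/y)$ plus a function in $C_c^\infty$. So $\xi_1^2|\hat g(\xi_1)|$ tends to a positive limit as $\xi_1\to\infty$. Integrating over $K\le\xi_1\le2K$ and $|\xi'|\le K$, we get
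$$
\|\mathbf 1_{K\le|D|\le3K}(\zeta G_0)\|\gtrsim K^{-3/2}.
$$
The left side is at most
$$
\|\zeta\|_{L^\infty}\|\mathbf 1_{K/2\le|D|\le4K}G_0\|+C\|\hat\zeta\|_{L^1(|\xi|\ge K/2)}\|G_0\| .
$$
The last term decays faster than any power of $K$. This proves (6.1).

**Short-time expansion.** For small $h$, let $\Theta_h$ be the Fourier projection onto
$$
2h^{-1/2}\le|\xi|\le h^{-18/35}.
$$
Since $18/35>1/2$, this region contains at least $c\log(1/h)$ disjoint annuli of the form appearing in (6.1). Thus
$$
\||D|^{3/2}\Theta_hG_0\|^2\gtrsim\log(1/h). \tag{6.2}
$$

By (4.3) and the last bound in (4.6), for $0\le t\le h$,
$$
\Theta_hu(t)=e^{it\Delta}\Theta_hu_0-\lambda\,\frac{e^{it\Delta}-1}{\Delta}\,\Theta_hG_0+O_{L^2}(h^{9/5}).
$$
Apply $|D|^{7/2}$. On the range of $\Theta_h$, its norm is at most $(h^{-18/35})^{7/2}=h^{-9/5}$, so the remainder stays bounded. The first term also stays bounded, because $\nabla u_0\in C_c^\infty$. Hence
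$$
|\lambda|\,\big\|(e^{it\Delta}-1)|D|^{3/2}\Theta_hG_0\big\|\le\|\nabla u(t)\|_{H^{5/2}}+C. \tag{6.3}
$$

Finally, for $h|\xi|^2\ge4$,
$$
\frac1h\int_0^h|e^{-it|\xi|^2}-1|^2dt=2-\frac{2\sin(h|\xi|^2)}{h|\xi|^2}\ge1 .
$$
Square (6.3), average over $t\in[0,h]$, and use (6.2). This gives
$$
\frac1h\int_0^h\|\nabla u(t)\|_{H^{5/2}}^2\,dt\ge c\log\frac1h-C,
$$
which proves Theorem 3. ∎
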